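\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\begin{document}
\title{Everywhere regularity of the potential in optimal transportation between unequal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quadratic optimal transportation from a uniformly convex domain in $\R^m$ onto a closed submanifold $Y$, of any dimension $n<m$, which lies on a uniformly convex hypersurface. The optimal map cannot be expected to be continuous, but we prove that the Kantorovich potential on $Y$ is regular at every point. It is $C^{1,1}$ for arbitrary smooth positive marginals. If the source density is log-concave, the potential lies in $W^{3,p}$ for all $p<\infty$, and hence in $C^{2,\alpha}$ for all $\alpha<1$; the optimal map is then a $C^{1,\alpha}$ submersion off a closed set of dimension at most $m-1$. No nestedness is assumed. The potential can fail to be $C^3$ even for analytic data. For this class of problems, these results answer a question of McCann and Pass.
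\end{abstract}

\section{Introduction}

Let $X\subseteq\R^m$ be a bounded domain and let $Y\subseteq\R^m$ be a compact submanifold of dimension $n<m$. Equip them with probability measures $\mu=f\,dx$ and $\nu=g\,d\cH^n$. Monge's problem for the quadratic cost asks for a map $F:X\to Y$ which pushes $\mu$ forward to $\nu$ and minimizes
\[
\int_X|x-F(x)|^2\,d\mu .
\]
It has a unique solution \cite{bren}. By Kantorovich duality \cite{vil}, the solution is determined by a potential $v:Y\to\R$: for almost every $x$, the point $F(x)$ is the unique minimizer of $y\mapsto v(y)-x\cdot y$. In economic terms, $v$ is the price schedule for a family of goods described by fewer parameters than their buyers.

In equal dimensions, the smoothness of $F$ and $v$ is well understood. For the quadratic cost on convex domains it is due to Caffarelli \cite{c92,c96}, Delano\"e \cite{del} and Urbas \cite{urb}. For other costs it is governed by the condition of Ma, Trudinger and Wang \cite{mtw,loe}. Without structural hypotheses, the map is smooth off a closed null set \cite{df}; for the quadratic cost on smooth domains, this set has recently been shown to have codimension at least one \cite{cllw}.

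When $m>n$, Pass \cite{pass} found a basic obstruction. The optimal map can be continuous for all smooth marginals only if the cost factors through an $n$-dimensional quotient of the source. For the quadratic cost this excludes every curved target. He asked for which marginals regularity survives, and gave a sufficient condition for $m=2$, $n=1$. Chiappori, McCann and Pass \cite{cmp} developed this into a theory for one-dimensional targets, under a joint hypothesis on the cost and marginals called nestedness.

McCann and Pass \cite{mp} then showed that, for all $m\ge n$, the potential $v$ solves a nonlocal analogue of the Monge--Amp\`ere equation; see also \cite{np}. When this equation reduces to a local one, they proved regularity for $n=1$, and showed for general $n$ how to bootstrap from $C^{2,\alpha}$. They called for a theory explaining when $v$ is $C^{2,\alpha}$ to begin with, and listed its second order smoothness as an open question. For $2\le n<m$, apart from costs which factor through a quotient, we know of no earlier result that deduces such smoothness on all of $Y$ from hypotheses on the data alone.

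We provide such a theory for the quadratic cost. Suppose that $X$ is uniformly convex, that $Y$ has no boundary and lies on a uniformly convex hypersurface, and that $f$ and $g$ are positive and $C^{1,1}$. For all $m>n\ge1$ we prove the following.
\begin{itemize}
\item The potential $v$ is $C^{1,1}$ on $Y$. The set of points sent to any given $y$ contains an $(m-n)$-dimensional ball of fixed radius (Theorem \ref{c11}).
\item If $f$ is log-concave, for instance constant, then $v\in W^{3,p}(Y)$ for every $p<\infty$. In particular $v\in C^{2,\alpha}(Y)$ for every $\alpha<1$ (Theorem \ref{main}).
\item In that case $F$ is a $C^{1,\alpha}$ submersion outside a relatively closed set of Minkowski dimension at most $m-1$ (Corollary \ref{map}).
\end{itemize}
Under the hypotheses of the last two statements, $F$ is \emph{never} continuous (Remark \ref{never}). Thus Pass's obstruction affects the map but not the potential. The conclusions are close to optimal: for the disc, the circle and analytic densities, $v$ can fail to be three times differentiable and $F$ can jump along a segment (Example \ref{ex}). We do not treat general costs, and we do not know whether log-concavity is needed for the second statement.

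The main new ingredient is a concavity inequality for the nonlocal operator (Proposition \ref{conc}). Averaging two slightly displaced copies of $v$ gives a subsolution up to a second order error, and the uniform convexity of $X$ gives a gain inversely proportional to the size of the level sets of $F$. The gain leads to the $C^{1,1}$ bound, and the concavity leads to an argument of Evans--Krylov type \cite{ev,kr,cs}.

Several ideas are borrowed. Comparing a solution with an average of displaced copies is the method of Bedford and Taylor \cite{bt} and of Caffarelli's contraction theorem \cite{c00}. The Pr\'ekopa--Leindler inequality was used to estimate transport potentials, in a different way, by Gozlan and Sylvestre \cite{gs}. Our gain resembles the boundary term in the Brascamp--Lieb inequalities of \cite{km}. Lemma \ref{sausage} adapts a volume argument of Loeper \cite{loe}, and Lemma \ref{harnack} adapts the paraboloid method of Savin \cite{sav}; see also Mooney \cite{moo}.

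The second section fixes our hypotheses and derives the equation. The third section proves the $C^{1,1}$ estimate, and the fourth proves higher regularity for log-concave sources. The final section returns to the optimal map and gives the example.

\section{Conditions and definitions}

Throughout, $1\le n<m$ and $d=m-n$. The following conditions involve a fixed number $R>0$.

\medskip\noindent
\textbf{(B1)}: $X$ is the nonempty interior of an intersection of closed balls of radius $R$.\\
\textbf{(B2)}: $Y$ is a smooth compact $n$-dimensional submanifold without boundary. Each $y\in Y$ lies on the boundary of a closed ball of radius $R$ containing $Y$.\\
\textbf{(B3)}: $\log f\in C^{1,1}(\overline X)$ and $\log g\in C^{1,1}(Y)$.\\
\textbf{(B4)}: $\log f$ is concave.
\medskip

We always assume \textbf{(B1)}--\textbf{(B3)}, and we assume \textbf{(B4)} only where stated. Every smooth bounded domain with positive principal curvatures satisfies \textbf{(B1)} for large $R$, and every closed submanifold of its boundary satisfies \textbf{(B2)}. Examples of targets are spheres, flat tori, orthogonal groups and Grassmannians in their usual embeddings. The letters $c$ and $C$ denote positive constants depending only on $X,Y,f,g$, unless we say otherwise.

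Translating $X$ changes $v$ by a linear function, so we assume $0\in X$. Condition \textbf{(B1)} implies
\begin{equation}\label{mid}
B\Big(\frac{x_++x_-}{2},\frac{|x_+-x_-|^2}{8R}\Big)\subseteq X\qquad\text{for all }x_\pm\in\overline X,
\end{equation}
since this holds for a ball of radius $R$. Let $N_y$ be the normal space of $Y$ at $y$. By \textbf{(B2)}, for each $y$ there is a unit vector $e=e(y)\in N_y$ with
\begin{equation}\label{pos}
e\cdot(y-y')\ge\frac{|y-y'|^2}{2R}\qquad\text{for all }y'\in Y.
\end{equation}

For $x\in\R^m$, let $\hat x$ denote the function $y\mapsto x\cdot y$ on $Y$. We write $\nabla$ and $\nabla^2$ for the gradient and Hessian on $Y$, viewing the gradient as a vector in $\R^m$, and $D$ for derivatives in a chart. We set
\[
\cR_y\chi(y')=\chi(y')-\chi(y)-\nabla\chi(y)\cdot(y'-y).
\]
Then $|\cR_y\chi(y')|\le C\|\chi\|_{C^2}|y'-y|^2$, and the Hessian of $\cR_y\chi$ at $y$ is $\nabla^2\chi(y)$. In particular $|z\cdot(y'-y)|\le C|z||y'-y|^2$ for $z\in N_y$.

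By a \emph{flow} we mean the flow $\Phi_t$ of a smooth vector field on $Y$ whose $C^4$ norm is below a fixed constant. As maps into $\R^m$, flows satisfy
\begin{equation}\label{flow}
\|\Phi_t-\id\|_{C^3}\le C|t|,\qquad \|\Phi_t+\Phi_{-t}-2\,\id\|_{C^2}\le Ct^2 .
\end{equation}
Small translations in a chart extend to flows, by cutting off a constant vector field.

Duality provides potentials with
\[
u(x)=\max_{y\in Y}\,[x\cdot y-v(y)],\qquad v(y)=\max_{x\in\overline X}\,[x\cdot y-u(x)],\qquad F=\nabla u\ \text{ a.e.}
\]
They are unique up to an additive constant because $X$ is connected, and we normalize $\min v=0$. The function $v$ is Lipschitz and semiconvex in charts. By Alexandrov's theorem it has a second order expansion almost everywhere.

\begin{definition}
For a semiconvex function $w$ on $Y$, the \emph{fibre} of $w$ at $y$ is the compact convex set
\[
K_w(y)=\{x\in\overline X:\ w-\hat x\text{ attains its minimum over }Y\text{ at }y\}.
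\]
If $w$ has a second order expansion at $y$, then $K_w(y)\subseteq\nabla w(y)+N_y$, and $H_w(y,x):=\nabla^2(w-\hat x)(y)\ge0$ for $x\in K_w(y)$. At such points we define
\[
G[w](y)=\int_{K_w(y)}\det H_w(y,x)\,f(x)\,d\cH^d(x).
\]
\end{definition}

We write $K(y)=K_v(y)$; this set is nonempty for every $y$. The operator $G$ is nonlocal, since $K_w(y)$ depends on all the values of $w$. Part (i) of the next lemma is the equation of McCann and Pass \cite{mp}.

\begin{lemma}\label{comp}
(i) $G[v]=g$ almost everywhere.

(ii) Let $w$ be semiconvex, let $\eta>0$, and let $U=\{w-v>\max(w-v)-\eta\}$. Then $G[w]\le g$ on a subset of $U$ of positive measure.
\end{lemma}

\begin{proof}
Outside a null set, $Y$ is a countable union of compact sets on each of which $w$ agrees to second order with a $C^2$ function. Over these sets, the map $(y,z)\mapsto\nabla w(y)+z$ on the normal bundle has Jacobian $|\det H_w|$. Almost every $x$ lies in at most one fibre of $w$, because the convex function $x\mapsto\max_Y(\hat x-w)$ is differentiable almost everywhere. The area formula therefore gives
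\[
\int_EG[w]\,d\cH^n=\mu(K_w(E)),\qquad K_w(E):=\bigcup_{y\in E}K_w(y),
\]
for all Borel subsets $E$ of a set of full measure. Since $K(E)$ and $F^{-1}(E)$ differ by a null set, (i) follows.

For (ii), let $x\in K_w(y)$ with $y\in U$, and choose $y'$ with $x\in K(y')$. Subtracting the two minimality inequalities gives $(w-v)(y')\ge(w-v)(y)$, so $y'\in U$. Hence $K_w(U)\subseteq K(U)$, and $\int_UG[w]\le\nu(U)$. As $U$ is open and nonempty, (ii) follows.
\end{proof}

We call $y$ \emph{good} if $v$ has a second order expansion at $y$ and $G[v](y)=g(y)$.

\section{Regularity for arbitrary smooth marginals}

We first show that $v$ is controlled at any point whose fibre reaches into the interior of $X$.

\begin{lemma}\label{sausage}
Suppose $x_0\in K(y)$ and $B(x_0,\delta)\subseteq X$. Then
\[
0\le v(y')-v(y)-x_0\cdot(y'-y)\le C_\delta|y'-y|^2\qquad\text{for all }y'\in Y.
\]
\end{lemma}

\begin{proof}
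Constants in this proof may depend on $\delta$. We may assume that $r=|y'-y|$ is small. Take $x_1\in K(y')$, and let $\lambda$ be the length of the projection of $x_1-x_0$ to $T_yY$. The functions $E_i=v-\hat x_i-\min(v-\hat x_i)$ are nonnegative, and
\[
E_0(y')+E_1(y)=(x_1-x_0)\cdot(y'-y)\le\lambda r+Cr^2 .
\]
It suffices to prove $\lambda\le Cr$, so suppose $\lambda\ge r$ and set $\rho=\sqrt{\lambda r}$. Then $E_1(y)\le C\rho^2$, and $\rho\le\delta/8$ for small $r$. Consider the points
\[
x=x_0+s(x_1-x_0)+\tfrac\delta8e+\xi+z,
\]
where $0\le s\le\frac12$, $\xi\in T_yY$, $|\xi|\le\rho$, $z\in N_y$ and $|z|\le c$. For small $c$ they lie in $X$. They fill a set of volume at least $c\lambda\rho^{n-1}$. If $y''$ minimizes $v-\hat x$, then by (\ref{pos}), again for small $c$,
\begin{align*}
0&\ge(1-s)E_0(y'')+s\big(E_1(y'')-E_1(y)\big)+\tfrac\delta8e\cdot(y-y'')-(\xi+z)\cdot(y''-y)\\
&\ge-C\rho^2+c|y''-y|^2-\rho|y''-y| .
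\end{align*}
So $F$ sends this set into $B(y,C\rho)$. Comparing masses gives $\lambda\rho^{n-1}\le C\rho^n$. Thus $\lambda\le C\sqrt{\lambda r}$, as required.
\end{proof}

The next proposition is the heart of the paper. We will use the Pr\'ekopa--Leindler inequality \cite{gar}: if nonnegative measurable functions on $\R^k$ satisfy $M(\frac{\zeta_++\zeta_-}2)^2\ge M_+(\zeta_+)M_-(\zeta_-)$ for all $\zeta_\pm$, then $(\int M)^2\ge\int M_+\int M_-$.

\begin{proposition}\label{conc}
There are constants $A\ge1$ and $\theta_0,\ell_0>0$ with the following property. Let $0<\theta\le\theta_0$, and let $T_\pm$ be smooth diffeomorphisms of $Y$ with
\[
\|T_\pm-\id\|_{C^2}\le\theta,\qquad\|T_++T_--2\,\id\|_{C^2}\le\theta^2 .
\]
Set
\begin{equation}\label{w}
\kappa=A\theta^2,\qquad w=\frac{1-\kappa}2\,(v\circ T_++v\circ T_-).
\end{equation}
Suppose that both points $y_\pm=T_\pm y$ are good, and let $\ell=\max_\pm\diam K(y_\pm)$. If $\ell\le\ell_0$, or if \textbf{(B4)} holds, then
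\[
G[w](y)\ge g(y)\Big(1+\frac{c\kappa}\ell-C\kappa\Big).
\]
\end{proposition}

\begin{proof}
We will choose a small $\varepsilon>0$, then $A$, and then $\theta_0$, so that $\kappa$ is small. The constants $c,C$ do not depend on these choices. Fix $\Lambda\ge0$ such that
\[
\log f\big(\tfrac{x_++x_-}2\big)\ge\tfrac12\big(\log f(x_+)+\log f(x_-)\big)-\Lambda|x_+-x_-|^2
\]
on $\overline X$, taking $\Lambda=0$ under \textbf{(B4)}.

\emph{Step 1: a common parameter space.} Let $N=N_y$, let $e=e(y)$, and let $\pi$ be the orthogonal projection onto $N$. The spaces $N_{y_\pm}$ make angles $O(\theta)$ with $N$. So each $z\in N$ is the projection of a unique point $x_\pm(z)\in\nabla v(y_\pm)+N_{y_\pm}$. Define
\[
H_\pm(z)=\nabla^2\big(v\circ T_\pm-x_\pm(z)\cdot T_\pm\big)(y),\qquad h_\pm(z)=f(x_\pm(z))\det H_\pm(z)
\]
for $z\in\pi K(y_\pm)$, and put $h_\pm=0$ elsewhere. Similarly, let $h(z)=f(x)\det H_w(y,x)$ if $x=\nabla w(y)+z$ lies in $K_w(y)$, and let $h(z)=0$ otherwise. Then
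\begin{equation}\label{jac}
\int_Nh=G[w](y),\qquad\int_Nh_\pm=j_\pm J_\pm^2\,g(y_\pm).
\end{equation}
Here $J_\pm$ is the Jacobian of $T_\pm$ at $y$, and $j_\pm=1-O(\theta^2)$ is the Jacobian of $\pi$ on $N_{y_\pm}$. The number $\log J_\pm$ is a smooth function of $DT_\pm(y)$, and $\log g$ extends to a $C^{1,1}$ function on $\R^m$. The first order terms in their expansions cancel up to $O(\theta^2)$, so
\begin{equation}\label{prod}
\int h_+\int h_-\ge(1-C\theta^2)\,g(y)^2 .
\end{equation}

We have $x_\pm(z+te)=x_\pm(z)+te_\pm$, where $|e_\pm-e|\le C\theta$. By (\ref{pos}), the Hessian of $-e_\pm\cdot T_\pm$ at $y$ is positive definite. Hence $H_\pm(z+te)$ is strictly increasing in $t$.

\emph{Step 2: a pointwise inequality.} Take $z_\pm\in\pi K(y_\pm)$. Write $x_\pm=x_\pm(z_\pm)$ and $\Delta=x_+-x_-$, and let $\bar x$ and $\bar z$ be the midpoints of $x_\pm$ and $z_\pm$. We claim that there is $c_1>0$, independent of $\varepsilon$, such that for $A=A(\varepsilon)$ large and
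\begin{equation}\label{range}
\varepsilon(|\Delta|^2+\kappa)\le\sigma\le c_1(|\Delta|^2+\kappa)
\end{equation}
we have
\begin{equation}\label{point}
h\big((1-\kappa)\bar z+\sigma e\big)\ge\sqrt{h_+(z_+)h_-(z_-)}\;\exp\big(-C\kappa-C\sigma-\Lambda|\Delta|^2\big).
\end{equation}
Indeed, let
\[
\chi=\tfrac12\bar x\cdot(T_++T_--2\,\id)+\tfrac14\Delta\cdot(T_+-T_-),\qquad x=(1-\kappa)(\bar x+\nabla\chi(y))+\sigma e .
\]
Up to an additive constant,
\begin{equation}\label{split}
w-\hat x=\frac{1-\kappa}2\sum_\pm\big(v\circ T_\pm-x_\pm\cdot T_\pm\big)+\big[(1-\kappa)\cR_y\chi-\sigma\hat e\big].
\end{equation}
Now $\|\chi\|_{C^2}\le C(\theta|\Delta|+\theta^2)$. By Young's inequality, taking $A$ large makes this as small a multiple of $\varepsilon(|\Delta|^2+\kappa)$ as we please. Then $|\nabla\chi(y)|\le\sigma$, and by (\ref{pos}) the bracket in (\ref{split}) is minimized at $y$. The other two terms are also minimized at $y$.

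By (\ref{mid}) and $0\in X$, the set $X$ contains a ball of radius $c(|\Delta|^2+\kappa)$ about $(1-\kappa)\bar x$. Since $|x-(1-\kappa)\bar x|\le2\sigma$, we get $x\in X$ if $c_1$ is small. Thus $x\in K_w(y)$ and $\pi x=(1-\kappa)\bar z+\sigma e$. Moreover, (\ref{split}) gives
\[
H_w(y,x)\ge\tfrac{1-\kappa}2\big(H_+(z_+)+H_-(z_-)\big).
\]
Now (\ref{point}) follows from the concavity of $\log\det$, the definition of $\Lambda$, and the bound $|x-\bar x|\le C(\kappa+\sigma)$. We require $\varepsilon\le c_1/2$.

\emph{Step 3: integration in the direction $e$.} For $\zeta\in N\cap e^\perp$, let $M(\zeta)$ and $M_\pm(\zeta)$ be the integrals of $h$ and $h_\pm$ over the line $\zeta+\R e$. Fix $\zeta_\pm$ with $M_\pm:=M_\pm(\zeta_\pm)>0$, and let $\zeta=(1-\kappa)(\zeta_++\zeta_-)/2$. We claim that
\begin{equation}\label{line}
M(\zeta)\ge\Big(1+\frac{c\kappa}\ell-C\kappa\Big)\sqrt{M_+M_-}.
\end{equation}

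Abbreviate $h_\pm(\zeta_\pm+te)$ to $h_\pm(t)$. This function is supported in an interval $[a_\pm,b_\pm]$ of length at most $\ell$. By Step 1, it is continuous and positive on $(a_\pm,b_\pm]$, and $h_\pm(t')\le Ch_\pm(t)$ for $a_\pm\le t'\le t\le b_\pm$. Define $t_\pm:(0,1]\to(a_\pm,b_\pm]$ by $\int_{a_\pm}^{t_\pm(s)}h_\pm=sM_\pm$. Then
\begin{equation}\label{tprime}
t_\pm'=\frac{M_\pm}{h_\pm(t_\pm)},\qquad s\,t_\pm'(s)\le C\ell,\qquad h_\pm(b_\pm)\ge\frac{cM_\pm}\ell .
\end{equation}
Let $\Delta(s)$ be the vector of Step 2 for $z_\pm=\zeta_\pm+t_\pm(s)e$, and set
\[
\bar t=\frac{t_++t_-}2,\qquad q=\frac{|t_+'-t_-'|}{t_+'+t_-'},\qquad\tau=(1-\kappa)\bar t+\varepsilon(|\Delta|^2+\kappa).
\]
Since $\Delta'=t_+'e_+-t_-'e_-$, we have $|\Delta'|\le C\bar t'(q+\theta)$. For small $\varepsilon$ it follows that
\[
\tau'\ge\bar t'\exp\big(-C\kappa-C\varepsilon|\Delta|(q+\theta)\big)>0 .
\]
Also
\[
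\bar t'\sqrt{h_+(t_+)h_-(t_-)}=\sqrt{M_+M_-}\,(1-q^2)^{-1/2}\ge\sqrt{M_+M_-}\,\exp(q^2/2).
\]
Combine these with (\ref{point}), Young's inequality and $\exp(r)\ge1+r$ to obtain
\[
h(\zeta+\tau e)\,\tau'\ge\sqrt{M_+M_-}\,\Big(1+\frac{q^2}4-C\kappa-(C\varepsilon+\Lambda)|\Delta|^2\Big).
\]
Integrating in $s$ accounts only for points $\zeta+te$ with $t\le\tau(1)$. At $s=1$ we can also use the rest of the range (\ref{range}). This gives a further interval, beyond $\tau(1)$, of length at least $\frac{c_1}2(|\Delta(1)|^2+\kappa)$. On it $h\ge c\sqrt{M_+M_-}/\ell$, by (\ref{point}) and (\ref{tprime}). Therefore
\begin{equation}\label{gain}
\frac{M(\zeta)}{\sqrt{M_+M_-}}\ge1+\frac14\int_0^1q^2+\frac c\ell\big(|\Delta(1)|^2+\kappa\big)-C\kappa-(C\varepsilon+\Lambda)\int_0^1|\Delta|^2 .
\end{equation}
Integration by parts and the Cauchy--Schwarz inequality give Hardy's inequality $\int_0^1|\Delta-\Delta(1)|^2\le4\int_0^1s^2|\Delta'|^2$. By (\ref{tprime}), $s|\Delta'|\le C\ell(q+\theta)$. Hence
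\[
\int_0^1|\Delta|^2\le2|\Delta(1)|^2+C\ell^2\Big(\int_0^1q^2+\theta^2\Big).
\]
So the last term of (\ref{gain}) is absorbed by the others, provided $(C\varepsilon+\Lambda)(\ell+\ell^2)$ is below a fixed small constant. As $\ell\le\diam X$, we can fix $\varepsilon$ and $\ell_0$ so that this holds whenever $\Lambda=0$ or $\ell\le\ell_0$. This proves (\ref{line}).

\emph{Step 4.} Apply the Pr\'ekopa--Leindler inequality on $N\cap e^\perp$ to (\ref{line}); if $d=1$ this step is unnecessary. The dilation in $\zeta$ costs a factor $(1-\kappa)^{d-1}$. The proposition now follows from (\ref{jac}) and (\ref{prod}).
\end{proof}

\begin{theorem}\label{c11}
Assume \textbf{(B1)}--\textbf{(B3)}. Then $v\in C^{1,1}(Y)$. Moreover, there is $\delta>0$ such that each fibre $K(y)$ contains a point $x_y$ with
\begin{equation}\label{deep}
B(x_y,\delta)\subseteq X,\qquad v(y')-v(y)-x_y\cdot(y'-y)\ge\delta|y'-y|^2\quad\text{for all }y'\in Y.
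\end{equation}
\end{theorem}

\begin{proof}
Decrease $\ell_0$ so that Proposition \ref{conc} gives $G[w](y)>g(y)$ whenever $\ell\le\ell_0$. Take $T_\pm=\Phi_{\pm t}$ for a flow and small $t>0$. By (\ref{flow}) we may take $\theta=Ct$. Define $w$ by (\ref{w}). By Lemma \ref{comp}, there is a point $y$ such that $y_\pm$ are good, $G[w](y)\le g(y)$, and
\[
(w-v)(y)>\max(w-v)-\theta^2 .
\]
One of the fibres $K(y_\pm)$ must have diameter greater than $\ell_0$. By (\ref{mid}), it contains a point $x_0$ with $B(x_0,\ell_0^2/8R)\subseteq X$. Lemma \ref{sausage} shows that $v-\hat x_0$ is within $C\theta^2$ of its minimum at each of $y$, $y_+$ and $y_-$. Hence
\[
v(y_+)+v(y_-)-2v(y)\le x_0\cdot(y_++y_--2y)+C\theta^2\le C\theta^2 .
\]
It follows that $\max(w-v)\le C\theta^2$, and so $v\circ\Phi_t+v\circ\Phi_{-t}-2v\le Ct^2$ on all of $Y$. Choosing flows which are coordinate translations, we see that $v$ is semiconcave. Since it is also semiconvex, it is $C^{1,1}$.

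Now $H_v$ is bounded, so $G[v]=g$ forces $\diam K(y)\ge c$ at good points. By (\ref{mid}), $K(y)$ then contains a point $x$ with $B(x,2\delta_1)\subseteq X$, for a fixed $\delta_1>0$. Taking limits extends this to every $y$. By (\ref{pos}), the point $x_y=x+\delta_1e(y)$ satisfies (\ref{deep}) for a suitable $\delta$.
\end{proof}

By (\ref{deep}), for every $z\in N_y$ with $|z|\le c$, the function $v-\hat x$ with $x=x_y+z\in X$ has $y$ as its only minimizer. This is the ball promised in the introduction.

\section{Regularity for log-concave sources}

The fibre $K(y)$ is cut out by constraints at all distances from $y$. The nonlocal part of $G$ is therefore of second order, and we cannot simply quote the Evans--Krylov theorem. We use the following form of ellipticity instead.

\begin{lemma}\label{ell}
Let $\|w\|_{C^{1,1}}\le C_0$ and set $\psi=v-w$. Let $y$ be a good point at which $w$ has a second order expansion. Suppose that, for some $b>0$,
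\[
G[w](y)\ge g(y)-b,\qquad|\nabla\psi(y)|\le b,\qquad\cR_y\psi(y')\ge-b|y'-y|^2\quad\text{for all }y'\in Y.
\]
Then $\nabla^2\psi(y)\le CbI$, where $C$ may depend on $C_0$.
\end{lemma}

\begin{proof}
We may assume that $b$ is small, since $\nabla^2\psi$ is bounded. Then $G[w](y)\ge c$. As in the last proof, $K_w(y)$ contains a point $x_0$ with $B(x_0,\delta_0)\subseteq X$, for a fixed $\delta_0$. Let $\tau=(1+2R)b/\delta_0$. For $x\in K_w(y)$, the point
\[
\tilde x=(1-\tau)x+\tau x_0+\nabla\psi(y)+2Rb\,e
\]
lies in $\overline X$. Up to a constant,
\[
v-\hat{\tilde x}=(1-\tau)(w-\hat x)+\tau(w-\hat x_0)+[\cR_y\psi-2Rb\,\hat e],
\]
and all three terms are minimized at $y$. So $\tilde x\in K(y)$ and $H_v(y,\tilde x)\ge(1-\tau)H_w(y,x)+B$, where $B$ is the Hessian of the bracket at $y$. We have $B\ge0$ and $B\ge\nabla^2\psi(y)$. For $0\le H\le CI$ one has $\det(H+B)\ge(1+c\tr B)\det H$. Integrating over $K_w(y)$ gives
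\[
g(y)\ge(1-Cb)(1+c\tr B)(g(y)-b).
\]
Thus $\tr B\le Cb$.
\end{proof}

This lemma gives information only where $\psi$ is touched from below \emph{globally}. That is enough for a weak Harnack inequality. Below, $B_r$ is the ball of radius $r$ about the origin of $\R^n$.

\begin{lemma}\label{harnack}
Let $\psi\in C^{1,1}(\overline B_2)$. For $y\in B_1$, let $a(y)$ be the least number $a\ge1$ such that
\[
\psi(y')\ge\psi(y)+D\psi(y)\cdot(y'-y)-\tfrac a2|y'-y|^2\qquad\text{for all }y'\in\overline B_2 .
\]
Suppose $D^2\psi\le L\,a\,I$ almost everywhere in $B_1$. There are $M,C>1$, depending only on $n$ and $L$, such that if $r\le\frac1{10}$ and $a\le a_0$ at some point of $B_r$, then
\[
|\{y\in B_r:a(y)>M^ka_0\}|\le\frac Ck|B_r|\qquad\text{for all }k\ge1 .
\]
\end{lemma}

\begin{proof}
We first prove a claim. Let $y_0\in B_r$ and $\rho\le2r$, and suppose $a(y_1)\le a_1$ at a point with $|y_1-y_0|\le\rho$. Then $a\le Ma_1$ on a subset of $B(y_0,\rho)$ of measure at least $c\rho^n$.

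Translate and rescale so that $y_0=0$, $\rho=1$ and $a_1=1$. The hypothesis on $D^2\psi$ then holds on a ball containing $B_2$. Let $P\le\psi$ be the paraboloid with Hessian $-I$ touching $\psi$ at $y_1$. Put
\[
p=L+2,\qquad\phi(y)=3\exp\big(p(1-|y|^2)\big),\qquad\Psi=\psi-P+\tfrac12|y|^2-\phi .
\]
For $|\xi|\le1$, minimize $\Psi(y)-\xi\cdot y$ over the whole domain of $\psi$. This function is at most $-\frac32$ at $y_1$, and at least $-\frac12-\phi$ everywhere. So any minimizer $y$ has $\phi(y)\ge1$. In particular $|y|^2\le2$ and $D\Psi(y)=\xi$.

By convexity of the exponential, $\phi(y')\ge\phi(y)\big(1-p(|y'|^2-|y|^2)\big)$ for all $y'$. Hence
\[
a(y)\le2+2p\phi(y)\le3p\phi(y)\le M:=9p\exp(p).
\]
At almost every such minimizer, therefore,
\[
\phi(y)\big(4p^2y\otimes y-2pI\big)-2I\le D^2\psi(y)\le3Lp\,\phi(y)I .
\]
This gives $4p^2|y|^2\le3(L+1)p$, so $|y|<1$. It also gives $0\le D^2\Psi(y)\le CI$. The Lipschitz map $D\Psi$ sends the set of minimizers onto $\overline B_1$, so the claim follows from the area formula.

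The sets $E_j=\{a\le M^ja_0\}$ increase with $j$ and are relatively closed in $B_1$. For $y_0\in B_r\setminus E_j$, let $\rho\le2r$ be the distance from $y_0$ to $E_j$. By the claim, $E_{j+1}\setminus E_j$ fills a fixed fraction of $B(y_0,\rho)$. Vitali's covering lemma yields
\[
|B_r\setminus E_j|\le C\,|(E_{j+1}\setminus E_j)\cap B_{3r}| .
\]
Summing over $0\le j<k$ gives $k|B_r\setminus E_k|\le C|B_{3r}|$.
\end{proof}

\begin{proposition}\label{c2}
If \textbf{(B4)} holds, then $v\in C^2(Y)$.
\end{proposition}

\begin{proof}
Identify a neighbourhood of an arbitrary point of $Y$ with $B_3$, the point being $0$. It suffices to show that $D^2v$ has an essential limit at $0$.

\emph{Step 1: the limit exists in mean.} Fix a unit vector $\xi$, and let
\[
S=\lim_{r\to0}\operatorname*{ess\,sup}_{B_r}v_{\xi\xi}.
\]
We show that the mean of $v_{\xi\xi}$ over $B_r$ tends to $S$. Take a flow which, for small $t$, is translation by $t\xi$ on $B_2$. Define $w$ by (\ref{w}), with $T_\pm=\Phi_{\pm t}$, $\theta=Ct$ and $\kappa=A't^2$. Set
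\[
\psi_t=\frac{v-w}{t^2}=A'v-(1-\kappa)\frac{v\circ\Phi_t+v\circ\Phi_{-t}-2v}{2t^2}.
\]
By Theorem \ref{c11}, $|\psi_t|\le C$ on $Y$. Also $\psi_t\to A'v-\frac12v_{\xi\xi}$ almost everywhere in $B_2$ as $t\to0$.

Let $a$ be the function associated with $\psi_t$ in Lemma \ref{harnack}. Testing its definition at distance $a(y)^{-1/2}$ from $y\in B_1$ gives
\begin{equation}\label{grad}
|D\psi_t(y)|\le C\sqrt{a(y)} .
\end{equation}
It follows that $\cR_y\psi_t(y')\ge-Ca(y)|y'-y|^2$ for all $y'\in Y$; outside $B_2$ we use the bound on $\psi_t$. Proposition \ref{conc} gives $G[w]\ge g-Ct^2$ almost everywhere. So Lemma \ref{ell} applies with $b=Ca(y)t^2$. We conclude that $D^2\psi_t\le L\,a\,I$ almost everywhere in $B_1$, with $L$ independent of $t$.

Let $m_0=A'v(0)-S/2$ and $\eta>0$. Second differences are averages of second derivatives, so there is $r_1>0$ such that $\psi_t\ge m_0-\eta$ on $B_{r_1}$ for small $t$. For each small $r$, there is $y_*\in B_{r/2}$ such that $\psi_t(y_*)\le m_0+\eta$ for small $t$. If $r$ is small in terms of $\eta$ and $r_1$, the minimum of
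\[
\psi_t(y)+12\eta\,|y-y_*|^2/r^2
\]
over $\overline B_2$ is attained in $B(y_*,r/2)\subseteq B_r$. At that point $a\le a_0:=24\eta/r^2$.

If $y\in B_r$ and $a(y)\le M^ka_0$, then by (\ref{grad})
\[
\psi_t(y)\le\psi_t(y_*)+2r|D\psi_t(y)|+2r^2a(y)\le m_0+C\sqrt{M^k\eta}+CM^k\eta .
\]
By Lemma \ref{harnack}, the mean of $\psi_t$ over $B_r$ is therefore at most
\[
m_0+C/k+C\sqrt{M^k\eta}+CM^k\eta .
\]
Let $t\to0$, $r\to0$, $\eta\to0$ and $k\to\infty$, in that order. This shows that the mean of $v_{\xi\xi}$ tends to $S$.

By polarization, the mean of $D^2v$ over $B_r$ tends to a symmetric matrix $P$, and $S=P\xi\cdot\xi$ for every $\xi$. Using a finite net of directions, we obtain
\begin{equation}\label{upper}
D^2v\le P+o(1)I\quad\text{almost everywhere in }B_r,\text{ as }r\to0 .
\end{equation}
Consequently the mean of $|D^2v-P|$ tends to zero. By rescaling, $v$ has a second order expansion at $0$ with Hessian $P$.

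\emph{Step 2: the lower bound.} Given $\eta>0$, choose $r_1$ so that $D^2v\le P+\eta I$ almost everywhere in $B_{2r_1}$, and so that
\[
\phi(y)=v(y)-Dv(0)\cdot y-\tfrac12(P-\eta I)y\cdot y
\]
has a strict minimum over $\overline B_{r_1}$ at $0$. Consider the points at which $\phi$ has a supporting plane on $\overline B_{r_1}$. The Lipschitz map $D\phi$ sends those in any neighbourhood of $0$ onto a set containing a ball. So they have positive measure in every neighbourhood of $0$.

Let $y\ne0$ be a good point close to $0$. Choose a good point $y_2$ of the kind just described, with $|y_2|\le|y|$. Let $T$ be a flow map equal to translation by $y-y_2$ on $B_2$. Proposition \ref{conc} applies with $T_+=T_-=T$ and $\theta^2=C|y|$. It gives $G[w](y_2)\ge g(y_2)-C|y|$ for $w=(1-\kappa)v\circ T$.

The function $\psi=v-w$ satisfies $\|\psi\|_{C^1}\le C|y|$. On $B_{r_1}$, the function $v$ is touched from below at $y_2$ by a quadratic with Hessian $P-\eta I$, while $D^2w\le P+(\eta+C|y|)I$. So Lemma \ref{ell} applies at $y_2$, with $b=C\eta+C|y|/r_1^2$. It gives $D^2v(y_2)-D^2v(y)\le CbI$. Since $D^2v(y_2)\ge P-\eta I$, we find
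\[
D^2v(y)\ge P-C\big(\eta+|y|/r_1^2\big)I .
\]
Together with (\ref{upper}), this shows that $D^2v$ has essential limit $P$ at $0$.
\end{proof}

Once $v$ is $C^2$, the nonlocal part of the linearized equation is small. The reason is that a constraint from a point close to $y$ can be active only where $\det H_v$ nearly vanishes. To make this precise, we compare neighbouring fibres.

Assume $v\in C^2(Y)$. Let $T=\Phi_t$ be a flow map with $t>0$ small, and set
\[
\psi=v\circ T-v,\qquad b(y)=t+\sup_{y'\ne y}\frac{|\cR_y\psi(y')|}{|y'-y|^2}.
\]
Then $\|\psi\|_{C^1}\le Ct$ and $|\nabla^2\psi|\le2b$. Also $\sup b\to0$ as $t\to0$, uniformly over flows.

Fix $y$, and write $b=b(y)$. For $z\in N_y$ with $|z|\le\max_{\overline X}|x|$, let $x(z)=\nabla v(y)+z$. Let $x'(z)$ be the point of $\nabla v(Ty)+N_{Ty}$ whose projection to $N_y$ is $z$. Define
\begin{align*}
E(z,y')&=v(y')-v(y)-x(z)\cdot(y'-y),\\
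E'(z,y')&=v(Ty')-v(Ty)-x'(z)\cdot(Ty'-Ty),
\end{align*}
and let $H(z)$ and $H'(z)$ be their Hessians in $y'$ at $y$. For $\rho\ge0$, set
\[
Z_\rho=\{z:\ x(z)\in\overline X,\text{ and }E(z,y')\ge0\text{ whenever }|y'-y|\ge\rho\}.
\]
Define $Z'_\rho$ in the same way from $x'$ and $E'$. These sets are convex, and $Z_0$ and $Z_0'$ are the projections of $K(y)$ and $K(Ty)$.

\begin{lemma}\label{fibres}
For small $t$,
\[
|E'-E|\le Cb\,|y'-y|^2,\qquad H'=H+\nabla^2\psi(y)+O(t),\qquad|Z_0\triangle Z_0'|\le Cb .
\]
For each $\rho>0$, we also have $|Z_\rho\triangle Z_\rho'|\le C_\rho t$.
\end{lemma}

\begin{proof}
We have $|x'-x|\le Ct$, so $\chi=x'\cdot T-\hat x$ satisfies $\|\chi\|_{C^2}\le Ct$. Both $E$ and $E'$ vanish to first order at $y$. Hence $E'-E=\cR_y\psi-\cR_y\chi$, which proves the first two statements. It also gives $|E'-E|\le Ct\rho^{-2}|y'-y|^2$ when $|y'-y|\ge\rho>0$.

Let $\beta=Cb$ if $\rho=0$, and let $\beta=Ct(1+\rho^{-2})$ otherwise. We may assume that $\beta$ is small. Let $z_0$ be the projection of the point $x_y$ in (\ref{deep}). At $z_0$, all the constraints defining $Z_\rho$ and $Z'_\rho$ hold with a fixed margin. The functions $x,x',E,E'$ are affine in $z$. So the homothety with centre $z_0$ and ratio $1-C\beta$ maps each of $Z_\rho$ and $Z_\rho'$ into their intersection. The volume bounds follow.
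\end{proof}

The lemma shows that $G[v]$ is continuous, so every point is good. It also shows that the tensor
\[
\mathcal A(y)=\int_{K(y)}\cof H_v(y,x)\,f(x)\,d\cH^d(x)
\]
is continuous. As $\cof H\ge c(\det H)I$ for $0\le H\le CI$, the equation gives $cI\le\mathcal A\le CI$. In this sense the equation is uniformly elliptic along $v$.

\begin{theorem}\label{main}
Assume \textbf{(B1)}--\textbf{(B4)}. Then $v\in W^{3,p}(Y)$ for every $p<\infty$. In particular, $v\in C^{2,\alpha}(Y)$ for every $\alpha<1$.
\end{theorem}

\begin{proof}
By Proposition \ref{c2}, $v\in C^2(Y)$, and we may use the notation above. As in (\ref{jac}),
\[
\int_{Z_0}f(x)\det H\,dz=g(y),\qquad\int_{Z_0'}f(x')\det H'\,dz=g(y)+O(t).
\]
Subtract these equations and expand $\det H'$ using Lemma \ref{fibres}. This gives
\begin{equation}\label{lin}
|\tr(\mathcal A\nabla^2\psi)(y)|\le C(t+b^2)+C\int_{Z_0\triangle Z_0'}|\det H|\,dz .
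\end{equation}

Fix $\varepsilon>0$, and let $\lambda(z)$ be the least eigenvalue of $H(z)$. On $Z_0\cup Z_0'$ we have $\lambda\ge-Cb$. So the region where $\lambda\le\varepsilon$ contributes at most $C(\varepsilon+b)b$ to the integral in (\ref{lin}).

By uniform continuity of the second derivatives of $v$, there is $\rho=\rho(\varepsilon)>0$ with the following property. If $\lambda(z)>\varepsilon$, then $E(z,y')\ge\frac\varepsilon4|y'-y|^2$ for $|y'-y|\le\rho$. For small $t$ we then also have $E'(z,y')\ge0$ for these $y'$. Hence, on the region where $\lambda>\varepsilon$, the set $Z_0\triangle Z_0'$ coincides with $Z_\rho\triangle Z_\rho'$. This region contributes at most $C_\varepsilon t$. Since $\sup b\to0$, we conclude that, for small $t$,
\begin{equation}\label{small}
|\tr(\mathcal A\nabla^2\psi)|\le C\varepsilon b+C_\varepsilon t\qquad\text{on }Y.
\end{equation}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $Y$, and let $p>n+1$. Morrey's inequality, applied to $D\psi$ on coordinate balls about $y$, gives
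\[
b\le C\big(\mathcal M(|\nabla^2\psi|^{n+1})\big)^{1/(n+1)}+Ct .
\]
Hence $\|b\|_{L^p}\le C_p(\|\nabla^2\psi\|_{L^p}+t)$. Because $\mathcal A$ is continuous and uniformly elliptic, the Calder\'on--Zygmund estimate \cite[Theorem 9.11]{gt}, summed over charts, gives
\[
\|\nabla^2\psi\|_{L^p}\le C_p\big(\|\tr(\mathcal A\nabla^2\psi)\|_{L^p}+\|\psi\|_{L^p}\big).
\]
Here $C_p$ is independent of $\varepsilon$ and $t$. Insert (\ref{small}), and choose $\varepsilon$ small enough to absorb the first term. We obtain $\|v\circ\Phi_t-v\|_{W^{2,p}}\le C_pt$ for all flows and all small $t$. Thus the difference quotients of $D^2v$ are bounded in $L^p$ in every chart, and $v\in W^{3,p}(Y)$.
\end{proof}

\section{Regularity of optimal maps}

Call $x\in X$ \emph{regular} if $v-\hat x$ has a unique minimizer and its Hessian there is positive definite. Let $\Sigma$ be the set of all other points of $X$.

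\begin{corollary}\label{map}
Assume \textbf{(B1)}--\textbf{(B4)}. Then $\Sigma$ is relatively closed in $X$ and has upper Minkowski dimension at most $m-1$. On $X\setminus\Sigma$, the optimal map is a submersion of class $C^{1,\alpha}_{loc}$ for every $\alpha<1$.
\end{corollary}

\begin{proof}
A unique nondegenerate minimum persists under small $C^2$ perturbations, so $X\setminus\Sigma$ is open. On this set, $F$ is determined by $\nabla(v-\hat x)(F(x))=0$. By Theorem \ref{main} and the implicit function theorem, $F$ is $C^{1,\alpha}$ there. Its differential is $H_v^{-1}$ composed with the projection onto $T_{F(x)}Y$, which has rank $n$.

Fix $y$ and $\alpha<1$. In the notation of Lemma \ref{fibres}, let
\[
\gamma(z)=\inf_{y'\ne y}\frac{E(z,y')}{|y'-y|^2},
\]
where now $z$ ranges over all of $N_y$. This function is Lipschitz, and $\gamma(z+se)\ge\gamma(z)+s/2R$ for $s\ge0$. So its zero set is a Lipschitz graph of dimension $d-1$, with constants independent of $y$.

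Every point of $Y$ within a small distance $r$ of $y$ has the form $Ty$, for a flow map with $t\le Cr$. By Theorem \ref{main}, $b\le Cr^\alpha$. If $x'(z)\in\Sigma\cap K(Ty)$, then the infimum of $E'(z,y')/|y'-y|^2$ is zero. Lemma \ref{fibres} gives $|\gamma(z)|\le Cr^\alpha$, so $z$ lies within $Cr^\alpha$ of the graph. Hence the points of $\Sigma$ in fibres over $B(y,r)$ are covered by $Cr^{-\alpha(d-1)}$ balls of radius $r^\alpha$. Covering $Y$ by $Cr^{-n}$ balls of radius $r$, we find that $\Sigma$ has upper Minkowski dimension at most $n/\alpha+d-1$. Now let $\alpha\to1$.
\end{proof}

\begin{remark}\label{never}
Under \textbf{(B1)}--\textbf{(B4)}, $F$ never has a continuous representative on $X$. Indeed, the centroid $s(y)$ of $K(y)$ lies in $X$ by (\ref{deep}), and is continuous by Lemma \ref{fibres}. If $F$ were continuous, then $u$ would be $C^1$ in $X$ and we would have $F\circ s=\id$. Since $X$ is convex, the identity map of the closed manifold $Y$ would be null-homotopic, which is impossible.
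\end{remark}

Finally, we show that $v$ need not have a third derivative everywhere, and that the dimension $m-1$ in Corollary \ref{map} is attained. In particular, the bootstrapping available for the local equation in \cite{mp} has no counterpart for the nonlocal one.

\begin{example}\label{ex}
Let $X$ be the unit disc with $f=1/\pi$. Let $Y$ be the unit circle, parametrized by $y(\varphi)=(\cos\varphi,\sin\varphi)$, with
\[
g=\frac{1+\varepsilon\cos3\varphi}{2\pi},\qquad0<\varepsilon<1 .
\]
By uniqueness, $v(\varphi)$ is even and $2\pi/3$-periodic. The fibre at $\varphi$ consists of the points $v'(\varphi)\,y'(\varphi)+t\,y(\varphi)$ with $t_0(\varphi)\le t\le t_1(\varphi)=\sqrt{1-v'(\varphi)^2}$, and $H_v=v''+t$ there. The equation, which holds everywhere, reads
\begin{equation}\label{ode}
(v''+t_1)^2-(v''+t_0)^2=1+\varepsilon\cos3\varphi .
\end{equation}

Let $\varphi_0\in[0,\pi/3]$ minimize $v$. The origin lies in $K(\varphi_0)$. No point $t\,y(\varphi_0)$ with $t<0$ does, because $\varphi_0+2\pi/3$ also minimizes $v$. Hence $t_0(\varphi_0)=0$ and $t_1(\varphi_0)=1$, and (\ref{ode}) gives $2v''(\varphi_0)=\varepsilon\cos3\varphi_0$.

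Since $\pm\varphi_0$ both minimize $v$, we have $x\cdot F(x)\ge x\cdot y(\pm\varphi_0)$. So the two sectors bounded by the rays at angles $\pm\varphi_0$ are mapped into their own boundary arcs. Mass balance gives $\sin3\varphi_0=0$. As $v''(\varphi_0)\ge0$, we conclude that $\varphi_0=0$ and $v''(0)=\varepsilon/2$.

For small $\varphi>0$, the potential takes the same value at $\varphi$ and at $2\pi/3-\varphi$. The corresponding constraint on $K(\varphi)$ gives
\[
t_0(\varphi)\ge v'(\varphi)\cot\big(\tfrac\pi3-\varphi\big)=\frac{\varepsilon\varphi}{2\sqrt3}+o(\varphi).
\]
Since $t_0$ is even and $t_0(0)=0$, it is not differentiable at $0$. But $v''+t_0$ is nonnegative, and positive at $0$. If $v''$ were differentiable at $0$, then (\ref{ode}) would make $t_0$ differentiable there. So $v'''(0)$ does not exist.

Now take $x=s\,y(\pi/3)$ with $s>0$ small. The minimizers of $v-\hat x$ lie near the minimizers $0,\pm2\pi/3$ of $v$. None lies near $-2\pi/3$, since $\varphi=0$ gives a smaller value. The set of minimizers is invariant under the reflection exchanging $0$ and $2\pi/3$, so it has at least two points. Thus $F$ is discontinuous along a segment.
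\end{example}

\end{document}
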